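\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Inviscid limits and renormalization group attractors in nonlinear multi-scale dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mailybaev and Raibekas proved that a randomly regularized system on a scale-invariant lattice has an inviscid limit, provided that its renormalization group (RG) orbit converges. We obtain the limit for nonlinear systems without this hypothesis. An explicit condition on the couplings yields a universal RG attractor. It holds for open classes of nonlinear expanding couplings, while expansion alone is shown to be insufficient. We then solve their symbolic model of digital turbulence for all initial and boundary conditions and every Bernoulli noise with $0<p<1$. After a blowup, the limit selects one of exactly two solutions, with probabilities $p^2(1-p^2)$ and $1-p^2(1-p^2)$. The rate of convergence has exact order $1/N$, where $N$ is the number of scales.
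\end{abstract}

\section{Introduction}

In a scale-invariant system whose turn-over times are summable, an error at an arbitrarily small scale can reach the largest scale in finite time~\cite{Lorenz}. Solutions may then stay random when viscosity and noise are removed. This phenomenon is called \textit{spontaneous stochasticity}. Mailybaev and Raibekas~\cite{MR} studied it on a dyadic space-time lattice, where adding one scale amounts to applying a renormalization group (RG) operator to a Markov kernel. Their main theorem says that, if the RG orbit converges in a suitable sense, then the inviscid limit exists and is a random solution of the ideal system.

Convergence to a random limit has been proved for linear couplings of phases~\cite{Cat,MR}; see the recent account~\cite{MM}. For nonlinear couplings on this lattice, the evidence known to us is numerical~\cite{MR,M24}. Two cases were left open in~\cite{MR}. The first is that of nonlinear expanding couplings. The second is the symbolic ``model B'' of digital turbulence, for which simulations suggested exponential convergence to a random limit. This paper treats both.

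Our first result replaces the hypothesis on the RG orbit by an inequality involving only the couplings. It gives a single RG fixed point, which attracts all admissible noises. On the circle, it covers expanding couplings with small distortion, and couplings $F(u,kv)$ with arbitrary distortion and large $k$. The dependence on the same and larger scales only needs to be continuous, and every absolutely continuous noise is admissible. One would like to have this conclusion for all smooth expanding couplings. We show by an example that it is false.

Our second result is a complete solution of model B. The inviscid limit always exists, and it is random after a blowup, as predicted in~\cite{MR}. Its form, however, differs from what the simulations suggested. It contains a single random choice between two explicit solutions, and all further randomness disappears at the rate $1/N$. The hypothesis of the theorem in~\cite{MR} turns out to fail for this model.

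We use several classical tools: maximal agreement couplings~\cite{Vol}, a contraction estimate in the spirit of Dobrushin~\cite{Dob}, loss of memory for expanding maps~\cite{OSY}, and the Harris inequality~\cite{Harris}. The diagonals of the lattice were already used in~\cite{Cat}. Our counterexample borrows the idea of reliable computation with noisy gates~\cite{vN,EP}.

Section~\ref{sec_model} recalls the model. Section~\ref{sec_attr} proves the convergence criterion, and Section~\ref{sec_exp} treats expanding couplings. Section~\ref{sec_B} states the solution of model B, which is proved in Section~\ref{sec_proof}. Section~\ref{sec_disc} lists the remaining questions. The Appendix contains a percolation argument.

\section{Model}\label{sec_model}

Let $X$ be a complete separable metric abelian group, let $f,g:X^2\to X$ be continuous, and put $\tau_n=2^{-n}$. The variables $u_n(t)\in X$ are defined at levels $n\ge1$ and times $t\in\tau_n\mathbb{N}_0$. The \textit{ideal system} is
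\begin{equation}\label{ideal}
u_n(t)=f\big(u_n(t-\tau_n),u_{n+1}(t-\tau_n)\big)+
\begin{cases}
0,& t/\tau_n\text{ odd},\\
g\big(u_{n-1}(t-2\tau_n),u_n(t-2\tau_n)\big),& t/\tau_n\text{ even},
\end{cases}
\end{equation}
for $t>0$, with initial conditions $u_n(0)=a_n$ and boundary conditions $u_0(t)=b_t$, $t\in\mathbb{N}_0$.

The \textit{regularized solution} satisfies these equations for $n\le N$. At the next level $u_{N+1}(m\tau_{N+1})=x_m$, where the $x_m$ are independent with law $\mu$, and all further levels vanish. We denote its law by $\mathcal{P}^{(N)}$, and the law of the state at time $1/2$ by $\Psi^{(N)}(\cdot|a)$. These kernels satisfy $\Psi^{(N+1)}=\mathfrak{R}_g[\Psi^{(N)}]$, where $\mathfrak{R}_g$ is the RG operator~\cite{MR}. To sample from $\mathfrak{R}_g[\Psi](\cdot|a)$, one samples $w$ from $(\Psi\circ\Psi)(\cdot|a_2,a_3,\ldots)$ and returns
\[
\big(f(a_1,a_2),\,w_1+g(a_1,a_2),\,w_2,\,w_3,\ldots\big).
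\]
We write $\Psi^{(N)}\to\Psi^\infty$ if $\Psi^{(N)}(\cdot|a^{(N)})$ tends weakly to $\Psi^\infty(\cdot|a)$ whenever $a^{(N)}\to a$ in the product topology.

\begin{theorem}[Mailybaev and Raibekas~\cite{MR}]\label{thMR}
Assume that $\Psi^{(N)}\to\Psi^\infty$. Then $\Psi^\infty$ is a fixed point of $\mathfrak{R}_g$. For all $a$ and $b$, the laws $\mathcal{P}^{(N)}$ converge weakly to a law $\mathcal{P}^\infty$, which is supported on solutions of the ideal system and is Markov at integer times.
\end{theorem}

We denote the total variation distance by $\|\rho-\rho'\|=\sup_A|\rho(A)-\rho'(A)|$. For positive integers $n$ and $t$, the \textit{window} $(n,t)$ consists of the sites with level at most $n$ and time at most $t$. The distance between the restrictions of two laws to this window is written $\|\cdot\|_{n,t}$.

\section{Universal attractor of the RG operator}\label{sec_attr}

Each noise variable first reaches the large scales along a diagonal of the lattice. For $s\in\tau_N\mathbb{N}_0$, let $\nu(s)$ be the least $n\ge1$ with $s\in\tau_n\mathbb{N}_0$. The \textit{diagonal} $D_s$ consists of the variables $z_n=u_n(s+2\tau_n)$, $\nu(s)\le n\le N+1$. By (\ref{ideal}),
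\begin{equation}\label{diag}
z_n=T_n(z_{n+1}),\qquad T_n(v)=f\big(u_n(s+\tau_n),v\big)+\gamma_n,
\end{equation}
where $\gamma_n=g(u_{n-1}(s),u_n(s))$ if $s/\tau_n$ is even and $\gamma_n=0$ otherwise. The maps $T_n$ are determined by $a$, $b$, $x_0$ and the earlier diagonals, while $z_{N+1}$ is a new noise variable. We can therefore construct the solution one diagonal at a time.

Let $\mathcal{T}$ be the family of maps $v\mapsto f(u,v)+\gamma$ with $u\in X$ and $\gamma\in\{0\}\cup g(X^2)$. Let $\mathcal{T}^j$ be the set of their $j$-fold compositions, with $\mathcal{T}^0=\{\mathrm{id}\}$.

\begin{definition}
Let $\mathcal{C}$ be a nonempty set of probability measures on $X$ such that $T_\sharp\mathcal{C}\subset\mathcal{C}$ for all $T\in\mathcal{T}$. Put
\[
\varepsilon_j=\sup\{\|T_\sharp\rho-T_\sharp\rho'\|:\ \rho,\rho'\in\mathcal{C},\ T\in\mathcal{T}^j\}.
\]
A noise law $\mu$ is \textit{admissible} if $\sup_{T\in\mathcal{T}^j}\inf_{\rho\in\mathcal{C}}\|T_\sharp\mu-\rho\|\to0$ as $j\to\infty$.
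\end{definition}

\begin{theorem}[Universal attractor]\label{thA}
Suppose that, for some $\mathcal{C}$ and $0<\theta<1$,
\begin{equation}\label{cond}
5\sum_{j\ge1}\varepsilon_j\theta^{-j}<(1-\theta)(1-\varepsilon_0)^2.
\end{equation}
Then there is a fixed point $\Psi^\infty$ such that $\Psi^{(N)}\to\Psi^\infty$ for every admissible $\mu$. The limit $\mathcal{P}^\infty$ does not depend on $\mu$, and $\|\mathcal{P}^{(N)}-\mathcal{P}^\infty\|_{n,t}\to0$ uniformly in $a$ and $b$. If $\mu\in\mathcal{C}$ and $N>n$, this distance is at most $2^nt\,\theta^{N-n}$.
\end{theorem}

\begin{proof}
Fix $M$. Consider two solutions with the same $a,b$, cutoffs $N,N'>M$ and admissible noises $\mu,\mu'$. Given the earlier diagonals, each $z_n$ with $n\le M+1$ has a law within distance $\delta$ of $\mathcal{C}$. Here $\delta\to0$ as $N,N'\to\infty$, and $\delta=0$ if $\mu,\mu'\in\mathcal{C}$.

Any two random sequences in a Polish space can be coupled so that, simultaneously for all lengths, their initial segments differ with probability equal to the total variation distance between the laws of these segments~\cite[Theorem~1.2]{Vol}. For each $s\in\tau_M\mathbb{N}_0$, we couple the two sequences $(z_{\nu(s)},\ldots,z_M)$ in this way, conditionally on the past. All other variables are sampled from their own conditional laws.

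Call a level \textit{synchronized} if the last two values constructed at this level agree in the two solutions. Let $\ell(s)$ be the least level $\le M$ that is not synchronized just before $D_s$ is constructed, and put $\ell(s)=M+1$ if there is none. Initially $\ell=M+1$, because $u_n(0)$ and $u_n(\tau_n)$ are given by $a$ for $n\le M$. The maps (\ref{diag}) agree in the two solutions for $n<\ell$. Hence, for $\nu(s)\le n\le\min(\ell,M)$, the two diagonals differ at some level $\le n$ with conditional probability at most $\varepsilon_{\ell-n}+2\delta$.

Say that an \textit{ascent to $n$} occurs at $s$ if the diagonals first differ at a level $n<\ell(s)$. Only ascents decrease $\ell$. With $p_m=\sup_s\PP(\ell(s)\le m)$, an ascent to $n$ at a given $s\in\tau_n\mathbb{N}_0$ has probability at most
\[
J_n=2\delta+\sum_{j=1}^{M+1-n}\varepsilon_jp_{n+j}.
\]

Put $\alpha=1-\varepsilon_0-2\delta$. If $\ell=l\le M$, the next two updates of level $l$ increase $\ell$ or produce an ascent with probability at least $\alpha^2$. After an ascent to $n$, the time until $\ell=M+1$ or the next ascent is therefore stochastically dominated by $Y_n=\sum_{l\ge n}2\tau_lG_l$, where the $G_l$ are independent geometric variables of mean $\alpha^{-2}$. Note that
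\[
\sum_{k\ge0}\PP(Y_n\ge k\tau_n)\le1+4\alpha^{-2}\le5\alpha^{-2}.
\]
Summing over the time and level of the last ascent, we obtain
\[
p_m\le5\alpha^{-2}\sum_{n\le m}J_n,\qquad m\le M.
\]
Let $Q=\max_{m\le M+1}p_m\theta^{m-M-1}\ge1$. For $m\le M$, it follows that
\[
p_m\theta^{m-M-1}\le\frac{5Q}{\alpha^2(1-\theta)}\sum_{j\ge1}\varepsilon_j\theta^{-j}+\frac{10M\delta}{\alpha^2\theta^M}.
\]
By (\ref{cond}), the right-hand side is less than $Q$ when $\delta$ is small. Thus the maximum is attained at $m=M+1$, and $p_m\le\theta^{M+1-m}$.

A disagreement in the window $(n,t)$ forces $\ell\le n$ after one of $2^nt$ updates. The two laws are therefore within $2^nt\,\theta^{M+1-n}$ on this window for all large $N,N'$. Since $M$ is arbitrary, they have a common limit, uniformly in $a$ and $b$. For $\mu=\mu'\in\mathcal{C}$, take $M=N-1$ and $N'\to\infty$ to get the stated rate.

For fixed $N$, the law on a window is weakly continuous in $a$. Uniform convergence then gives $\Psi^{(N)}\to\Psi^\infty$, and Theorem~\ref{thMR} applies.
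\end{proof}

\section{Interacting phases with nonlinear couplings}\label{sec_exp}

Let $X=\mathbb{R}/\mathbb{Z}$. We call $f$ \textit{expanding}, with constants $\lambda>1$ and $D\ge0$, if $f$, $\partial_vf$ and $\partial_v^2f$ are continuous and
\[
|\partial_vf(u,v)|\ge\lambda,\qquad|\partial_v^2f(u,v)|\le D\,|\partial_vf(u,v)|^2.
\]

\subsection{Universal spontaneous stochasticity}

\begin{corollary}\label{corA}
Let $g$ be any continuous function, and assume one of the following.
\begin{itemize}
\item[(a)] The coupling $f$ is expanding, and $\kappa=D\lambda/(\lambda-1)$ and $\beta=1/\lambda+D/2$ satisfy
\begin{equation}\label{cond2}
\beta<1,\qquad5\kappa e^\kappa\sqrt\beta<2(1-\sqrt\beta)^2.
\end{equation}
\item[(b)] $f(u,v)=F(u,kv)$, where $F$ is $C^2$, $\partial_vF$ does not vanish, and the integer $k$ is sufficiently large depending on $F$.
\end{itemize}
Then Theorem~\ref{thA} applies to every absolutely continuous $\mu$. Under $\mathcal{P}^\infty$, each $u_n(t)$ with $t\ge2\tau_n$ has a density bounded away from zero and infinity. In particular, the system is spontaneously stochastic for all $a$ and $b$.
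\end{corollary}

For every $\lambda>1$, condition (\ref{cond2}) holds when $D$ is small. The linear example of~\cite{MR} is $f=2u+2v$, $g=0$, for which $D=0$.

\begin{proof}
Let $\mathcal{C}$ consist of the positive $C^1$ densities with $|\rho'|\le\kappa\rho$. The push-forward by $T\in\mathcal{T}$ is $L\rho=\sum_\chi(\rho\circ\chi)|\chi'|$, where the inverse branches satisfy $|\chi'|\le1/\lambda$ and $|\chi''|\le D|\chi'|$. Since $\kappa/\lambda+D=\kappa$, the set $\mathcal{C}$ is invariant. Its elements lie between $e^{-\kappa/2}$ and $e^{\kappa/2}$, so $1-\varepsilon_0\ge e^{-\kappa/2}$.

If $\psi$ has zero mean, then $\|\psi\|_{L^1}\le\frac12\|\psi'\|_{L^1}$ and
\begin{equation}\label{LY}
\|(L\psi)'\|_{L^1}\le\lambda^{-1}\|\psi'\|_{L^1}+D\|\psi\|_{L^1}\le\beta\|\psi'\|_{L^1}.
\end{equation}
Thus $\varepsilon_j\le\kappa\beta^j/2$, and (\ref{cond2}) gives (\ref{cond}) with $\theta=\sqrt\beta$.

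In case (b), we have $\lambda=ck$ with $c=\min|\partial_vF|$, and $D$ is independent of $k$. The push-forward by $v\mapsto kv$ contracts $\|\psi'\|_{L^1}$ by the factor $1/k$. Hence $\|(L\psi)'\|_{L^1}\le\beta\|\psi'\|_{L^1}$ with $\beta=(1/c+D/2)/k$, and this $\beta$ satisfies (\ref{cond2}) for large $k$.

The contraction, applied to $\rho-1$, shows that every smooth density $\rho$ is admissible. Approximation in $L^1$ extends this to all densities. The bounds on the elements of $\mathcal{C}$ pass to mixtures and to limits in total variation, which proves the last claim.
\end{proof}

\subsection{Expanding coupling without an inviscid limit}

Some condition beyond expansion is necessary. A nonlinear coupling can correct errors, and so carry one bit of information through all scales.

\begin{theorem}\label{thC}
There exist a $C^\infty$ expanding coupling $f$, with $g=0$, and an absolutely continuous $\mu$ such that $\Psi^{(N)}(\cdot|a)$ has no weak limit for any $a$.
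\end{theorem}

\begin{proof}
For $u\in[0,1)$, write $8u=d_0+2d_1+4d_2+y$ with $d_i(u)\in\{0,1\}$ and $y(u)\in[0,1)$. Put $\epsilon=10^{-5}$, and call $u$ \textit{faulty} if $y(u)\notin[\epsilon,1-\epsilon]$. For $0<r<1$, define the smooth function $S:\mathbb{R}\to\mathbb{R}$ by
\[
e^{2\pi iS(y)}=z\Big(\frac{r-z}{1-rz}\Big)^3,\qquad z=e^{2\pi iy},\qquad S(1/2)=1/2.
\]
Then $S(y+1)=S(y)+4$ and $S'=1+3(1-r^2)/|1-rz|^2>1$. The induced circle map preserves Lebesgue measure, because it is a Blaschke product vanishing at $0$. As $r\to1$, we have $S(y)\to y$ locally uniformly on $(0,1)$. Fix $r$ with $S([\epsilon,1-\epsilon])\subset(0,1)$.

Choose a smooth $h:X\to\mathbb{R}$ equal to $(1-d_1)(1-d_2)+2d_2$ at all non-faulty points. Let
\[
f(u,v)=\big(S(8v)+h(u)\big)/8\pmod 1,
\]
and let $\mu$ be uniform on $[0,1/8)$. For non-faulty $u$ and $v$, the digits of $f(u,v)$ are
\begin{equation}\label{digits}
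d_0=(1-d_1(u))(1-d_2(u)),\qquad d_1=d_2(u),\qquad d_2=d_0(v).
\end{equation}
For all $u$ and $v$, we have $y(f(u,v))=S(y(v))+h(u)\bmod1$. Hence each entry of a diagonal has uniform $y$, given the earlier diagonals. It is faulty with conditional probability $2\epsilon$.

Put $\zeta(n,j)=d_0\big(u_n((2j+6)\tau_n)\big)$ for $j\ge0$, so that $\zeta(N+1,j)=0$. Applying (\ref{digits}) three times gives
\[
\zeta(n,j)=\big(1-\zeta(n+1,2j)\big)\big(1-\zeta(n+1,2j+1)\big),
\]
unless one of the six arguments of $f$ is faulty. These arguments lie on diagonals $D_s$ with $s\in I_{n,j}=(2j\tau_n,(2j+4)\tau_n]$. Without faults, $\zeta(n,j)$ would equal $\bar\zeta_n=(N+1-n)\bmod2$.

Define events $A(n,j)$ recursively, with $A(N+1,j)=\emptyset$. The event $A(n,j)$ occurs if one of the six arguments is faulty. It also occurs if both of $A(n+1,2j)$ and $A(n+1,2j+1)$ occur, or if one of them occurs and $\bar\zeta_{n+1}=0$. Then $\{\zeta(n,j)\ne\bar\zeta_n\}\subset A(n,j)$, and $A(n,j)$ depends only on the diagonals with $s\in I_{n,j}$. Let $e_n$ be the supremum over $j$ of its conditional probability, given the diagonals preceding $I_{n,j}$.

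Suppose that $A(n,j)$ occurs with no fault at the $15$ vertices in the first four generations of this binary tree. Then $A$ occurs at four or more of the $16$ vertices at level $n+4$, and two of these have disjoint intervals. Therefore
\[
e_n\le180\epsilon+120e_{n+4}^2,
\]
where $e_n=0$ for $n>N$. By induction, $e_n\le0.004$. Taking $(n,j)=(4,1)$, we see that $d_0(u_4(1/2))$ has the parity of $N+1$ with probability at least $0.996$. Since $y(u_4(1/2))$ is uniform, this excludes weak convergence.
\end{proof}

\section{Inviscid limit of digital turbulence}\label{sec_B}

Model B of~\cite{MR} has $X=\mathbb{Z}_2$, $f(u,v)=uv$ and $g(u,v)=u\oplus v$, where $\oplus$ is addition modulo $2$. The noise satisfies $\PP(x_m=1)=p\in(0,1)$. We put $q=p^2$.

It is convenient to group time steps in pairs. Let $\Delta_n=2\tau_n$. The \textit{cell} $v=(n,i)$ is the interval $[i\Delta_n,(i+1)\Delta_n]$ at level $n$. Its children are $v0=(n+1,2i)$ and $v1=(n+1,2i+1)$, and its successor is $v^+=(n,i+1)$. Further descendants are written as words, such as $v1^j0$. Define
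\[
U(v)=u_n(i\Delta_n),\qquad W(v)=U(v^+0),\qquad R(v)=U(v)U(v0)U(v1).
\]
The value of $u_n$ at the midpoint of $v$ is $U(v)U(v0)$, and the $f$-term of (\ref{ideal}) at the end of $v$ is $R(v)$. Hence, for $n<N$,
\begin{equation}\label{cell}
\begin{aligned}
U(v1)&=U(v)\oplus U(v0)\oplus R(v0),\\
W(v)&=\max\{U(v),U(v0)\}\oplus R(v0)\oplus R(v1),\\
U(1,i+1)&=U(1,i)\oplus b_i\oplus R(1,i).
\end{aligned}
\end{equation}
The first relation gives $R(v)=U(v)R(v0)$. If $R(v)=1$, we say that a \textit{burst} occurs at level $n$, at the starting time of $v$. It implies a simultaneous burst at every finer level up to $N$.

The bursts determine the solution through (\ref{cell}). Let $u^0$ be the field obtained at all levels by setting $R\equiv0$. We distinguish three cases.
\begin{itemize}
\item[(i)] $a_n=0$ for all large $n$, and $(a,b)\ne(0,0)$. Put $\pi_*=p^2(1-p^2)$. If $a\ne0$, let $T=\Delta_d$, where $d$ is the last index with $a_d=1$. If $a=0$, let $T=2+\min\{t:b_t=1\}$. This is the blowup time of~\cite{MR}.
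\item[(ii)] $a_n=1$ for all large $n$. Put $\pi_*=p^2$ and $T=0$.
\item[(iii)] In all other cases, put $\pi_*=0$.
\end{itemize}
In cases (i) and (ii), let $u^1$ be the field obtained by setting $R(v)=\prod_{l\ge n}u^0_l(T)$ for each cell $v=(n,i)$ starting at $T$, and $R=0$ for all other cells. Neither $u^0$ nor $u^1$ depends on $p$.

\begin{theorem}[Solution of model B]\label{thB}
For all $0<p<1$ and all $a,b$, the inviscid limit exists and equals
\[
\mathcal{P}^\infty=(1-\pi_*)\delta_{u^0}+\pi_*\delta_{u^1}.
\]
In cases (i) and (ii), $u^0$ and $u^1$ are distinct solutions of the ideal system. On every window,
\[
\|\mathcal{P}^{(N)}-\mathcal{P}^\infty\|_{n,t}\le C/N.
\]
If $(a,b)\ne(0,0)$ and the window is large enough, this distance is at least $c/N$ for all large $N$. The constants $c,C>0$ do not depend on $N$.
\end{theorem}

The simulations in~\cite{MR} used $a=(0,1,0,0,\ldots)$ and $p=1/2$. For these data, every limiting mean of $u_n(t)$ is $0$, $3/16$, $13/16$ or $1$.

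The theorem also shows that pointwise convergence of kernels cannot replace the hypothesis of Theorem~\ref{thMR}.

\begin{corollary}
In model B, the measures $\Psi^{(N)}(\cdot|a)$ converge weakly for every $a$, but the limiting kernel $\Psi^\infty$ is not a fixed point of $\mathfrak{R}_g$. In particular, the hypothesis of Theorem~\ref{thMR} fails.
\end{corollary}

\begin{proof}
For $a=(1,0,1,0,\ldots)$, the measure $\Psi^\infty(\cdot|a)$ is a Dirac mass. By (\ref{cell}) and Lemma~\ref{lem_det}(a) below, $\Psi^\infty$ sends $(0,1,0,1,\ldots)$ to the point $(0,1,1,1,\ldots)$. For the latter initial condition, $u_2(1/2)=0$ with limiting probability $p^2$. Thus $\mathfrak{R}_g[\Psi^\infty](\cdot|a)$ is not a Dirac mass.
\end{proof}

\section{Proof of Theorem~\ref{thB}}\label{sec_proof}

A burst needs an unbroken string of ones down to the cutoff, and earlier bursts break such strings. We first show that this feedback makes a burst unlikely, unless it follows a front of ones advancing into zeros. We then count fronts, since new fronts can only be created by bursts.

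\subsection{Bursts and defects}

The \textit{height} of $v=(n,i)$ is $h=N-n+1$, and its \textit{input} is $(U(v0^k))_{0\le k<h}$. For $h\ge2$, its \textit{type} is the pair $U(v),U(v0)$. Relations (\ref{cell}) give the following table.
\[
\begin{array}{c|c|c|c}
\text{type}&U(v1)&W(v)&\text{constraints}\\ \hline
00&0&0&R(v0)=R(v1)=0\\
10&1&1-R(v1)&R(v0)=0\\
01&1-R(v0)&1-R(v0)-R(v1)&R(v0)R(v1)=0\\
11&R(v0)&1-R(v0)+R(v1)&R(v1)\le R(v0)=R(v)
\end{array}
\]

The noise enters only through $R(N,i)=U(N,i)x_{4i}x_{4i+2}$. Thus each cell $v$ of height $2$ carries independent Bernoulli variables $\xi,\xi'$ of mean $q$, with $R(v0)=U(v0)\xi$ and $R(v1)=U(v1)\xi'$. In type $10$, the variable $\xi$ is unused. \emph{In this type we use $\xi$ in place of $\xi'$}, which does not change the law of $(U,R)$. We call $\xi$ the \textit{coin} at the starting time of $v$, and $\xi'$ the \textit{spare coin}. Given the input of a cell of height at least $2$, the evolution inside it depends only on its own coins and spare coins.

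A cell is \textit{saturated} if all its coins equal $1$. It is \textit{defective} if its input begins with $1,0,1$. It \textit{fails} if $U(v)=1$, $R(v)=0$ and $W(v)=0$. It is \textit{double} if $R(v0)=R(v1)=1$. Finally, let
\[
F(v)=\{R(v)=0,\text{ and }u_l=1\text{ at the end of }v\text{ for all }n<l\le N\}.
\]

\begin{lemma}\label{lem_det}
Let $v$ have level $n$ and height $h\ge2$, and let $n\le M<N$.
\begin{itemize}
\item[(a)] If $U(v)=1$, $R(v)=0$, and level $M$ has no burst strictly inside $v$, then $u_l=1$ at the end of $v$ for $n<l\le M$.
\item[(b)] If $U(v)=1$ and the input vanishes at levels $n+1,\ldots,M+1$, then $v,v1,\ldots,v1^{M-n}$ have type $10$.
\item[(c)] $F(v)$ holds if and only if $v$ is not of type $00$, $R(v0)=0$, and $F(v1)$ holds. It forces the last coin in $v$ to be $0$.
\item[(d)] If $R(v^+)=1$, then the coin at the start of $v^+$ is $1$. In addition, $F(v)$ holds if $R(v)=0$, and $v$ is saturated if $R(v)=1$.
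\item[(e)] If $h\ge3$ and $v$ fails, then $v$ is defective and $R(v1)=1$.
\item[(f)] If $h\ge4$, $v^+0$ is defective, and none of $v,v10,v11$ is double, then $v0$ fails.
\end{itemize}
Statements (a) and (b) also hold for $u^0$.
\end{lemma}

\begin{proof}
(a) For $M>n$, the table gives $W(v)=1$ and a child with $U=1$, $R=0$. Apply induction to this child. The resulting ones persist to the end of $v$, because $W(w)\ge U(w0)$ for every cell $w$ whose children do not burst.

(b) By induction, a cell whose input vanishes down to level $M+1$ passes this property to both children, and has $W=0$ if its level is at most $M$. Apply this to $v0$. The input of $v1$ is then again a one followed by zeros down to level $M+1$.

(c) By the table, $R(v)=0$ and $W(v)=1$ hold together exactly when the type is not $00$ and $R(v0)=R(v1)=0$. At height $2$, this forces $\xi=0$ in each of the three types.

(d) Only the last claim needs proof. If $R(v)=R(v^+)=1$, then $R(v0)=W(v)=1$, so $R(v1)=1$. Both children satisfy the same hypothesis as $v$, and we descend to height $2$.

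(e) The table leaves only type $10$ with $R(v1)=1$. Then $W(v0)=1$, so $v0$ has type $01$.

(f) We have $(W(v),W(v1),W(v11))=(1,0,1)$. Since $v$ and $v11$ are not double, their children do not burst, and their types are not $00$. In particular, $R(v1)=R(v11)=0$. If $R(v10)=1$, then $v1$ has type $01$, so $U(v11)=0$. Also $W(v10)=0$, because $v10$ is not double. This would give $v11$ the type $00$. Hence $R(v10)=0$, and $W(v1)=0$ forces $v1$ to have type $00$. Therefore $v$ has type $11$ and $W(v0)=0$, so $v0$ fails.
\end{proof}

Fix $H\ge3$ with $q^{2^{H-2}}\le10^{-3}$. To each starting time $s>0$ of a cell of height $H$ we attach a \textit{mark} $\omega(s)$, using the $2^{H-2}$ consecutive coins that end with the coin at $s$. Put $\omega=2$ if they all equal $1$, put $\omega=1$ if the last two are $0,1$, and put $\omega=0$ otherwise. The marks are independent and identically distributed, with
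\[
\PP(\omega\ge1)\le\eta:=0.251,\qquad\PP(\omega=2)\le10^{-3}.
\]
By Lemma~\ref{lem_det}(d), a burst at height at least $H$ and time $s>0$ requires $\omega(s)\ge1$. A double cell of height greater than $H$ requires $\omega=2$ at its midpoint.

The next lemma says that a cell forgets its entire input with probability bounded below. Its proof is in the Appendix.

\begin{lemma}\label{lem_coal}
There are $c_0\in(0,1)$ and $h_0$ with the following property. For each cell $v$ of height $h\ge h_0$, there is an event $G$ of probability at least $c_0$, depending only on the coins and spare coins in $v0$ and $v10$. On $G$, all inputs of $v$ of type $11$ produce the same input of $v11$, and $F(v)$ is equivalent to $F(v11)$.
\end{lemma}

\subsection{Probability of a burst}

For a cell $v$ of height $h\ge2$, let $m_h$ be the minimum of $\PP(F(v))$ over inputs of type $11$. Let $Q_h$ be its maximum over inputs of types $01$ and $11$. We have $m_h>0$, since all coins and spare coins may vanish. Decrease $c_0$ so that $c_0\le q(1-q)^8$, and put
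\[
m_1=1,\qquad\theta=\max\{0.99,(1-c_0)^{1/8}\},\qquad\bar m_h=\sum_{j=1}^h\theta^{h-j}m_j.
\]
Then $\bar m_h\ge\theta\bar m_{h-1}$ and $\bar m_h\ge\theta^h$. Below, $c$ and $C$ denote positive constants independent of $h$ and $N$.

\begin{lemma}\label{lem_decay}
We have $Q_h\le C\bar m_h$ and $\bar m_h\le C/h$.
\end{lemma}

\begin{proof}
Let $A(h,k)$ be the maximum, over inputs, of the probability that $F(v)$ holds and $v,v11,\ldots,v1^{2k}$ all have type $11$. Assume that $h-2k$ exceeds a large constant. The probability of $G\cap F(v)$ is the same for all inputs of type $11$, so it is at most $m_h$. Conditioning at the start of $v11$ gives
\begin{equation}\label{Arec}
A(h,k)\le m_h+(1-c_0)A(h-2,k-1),\qquad A(h,k)\le A(h-2,k-1).
\end{equation}

Next, divide $v0$ into eight equal parts, and suppose that the coins at their starting times vanish. Then $v10$ has type $11$, by Lemma~\ref{lem_det}(a). If also $F(v10)$ holds and the coin at the start of $v11$ is $1$, then $R(v110)=1$, which excludes $F(v)$. This scenario has probability at least $c_0m_{h-2}$ and is decided before $v1^4$ starts. With $A'=A(h-4,k-2)$, it follows from this and (\ref{Arec}) that
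\[
A(h,k)\le\min\{(1-c_0m_{h-2})A',\ m_{h-2}+(1-c_0)A'\}\le A'-\tfrac12c_0^2A'^2.
\]
For the last inequality, use the first entry if $m_{h-2}\ge c_0A'/2$, and the second otherwise. Thus $A(h,k)\le C/k$. Iterating (\ref{Arec}) also gives $A(h,k)\le\bar m_h+\theta^{8k}$.

Take $k=\lfloor h/8\rfloor$ and $\varphi_h=\min\{\bar m_h,1/(h+100)\}$, so that $\varphi_h\ge0.99\varphi_{h-1}$. We have shown that $A(h,k)$ and $A(h-1,k)$ are at most $C\varphi_h$.

Now let $v$ have type $01$ or $11$, with $h$ large, and put $w_j=v1^j0$. On $F(v)$, no $w_j$ bursts. If $U(w_j)=1$ for all $j\le2k+1$, the types of $v1^j$ alternate between $11$ and $01$. This part of $F(v)$ has probability at most $C\varphi_h$. Otherwise some $w_j$ with $j\le2k$ fails, because $U(w_{j+1})=W(w_j)$.

The probability that $v$ contains a saturated cell of height at least $h/2$ is at most $2^hq^{2^{h/2-2}}\le C\varphi_h$. Exclude this event, and suppose that $F(v)$ holds and $w_j$ fails. Repeated use of Lemma~\ref{lem_det}(e,f) shows that all $2^j-1$ earlier left children in $v$ at the level of $w_j$ fail too. The following events then occur in succession:
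\begin{itemize}
\item the marks at the midpoints of these $2^j-1\ge j$ cells are nonzero;
\item the cell $w_j0$ has type $01$, and $F(w_j0)$ holds;
\item the coin at the midpoint of $w_j$ is $1$, and the last coin in $v$ is $0$.
\end{itemize}
Their joint probability is at most $\eta^jQ_{h-j-2}\,q(1-q)$. Hence
\[
Q_h\le C\varphi_h+\sum_{j=0}^{2k}\eta^{j+1}Q_{h-j-2}.
\]
Since $\sum_{j\ge0}\eta^{j+1}0.99^{-j-2}<1/2$, induction gives $Q_h\le C\varphi_h$. Finally, $m_h\le Q_h\le C/h$ implies $\bar m_h\le C/h$.
\end{proof}

Call $v$ a \textit{front} if both $v$ and $v1$ have type $10$. If $F(v)$ holds and $v$ is not a front, then $v$ or $v1$ has type $01$ or $11$. For $h\ge3$, Lemmas~\ref{lem_det}(c,d) and~\ref{lem_decay}, together with $q(1-q)\le1/4$, give
\begin{equation}\label{burst}
\begin{aligned}
\PP\big(R(v^+)=1,\ v\text{ is not a front}\big)&\le C\bar m_h,\\
\PP\big(R(v^+)=1,\ v\text{ is a front}\big)&\le\tfrac14\,\PP(v\text{ is a front}).
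\end{aligned}
\end{equation}
Both bounds also hold conditionally on the past before $v$.

\subsection{Counting fronts}

\begin{lemma}\label{lem_count}
Condition on a burst at a given level and time $s$. At any finer level $l$, of height $h$, the expected number of bursts in $(s,s+J\Delta_l]$ is at most $CJ\bar m_h$, for every integer $J\ge1$.
\end{lemma}

\begin{proof}
Number the cells at each finer level from time $s$. Let $K_l(J)=\sum_{i=1}^JR(l,i)$, and let $k_h(J)$ be its conditional mean. Assume $h\ge3$. Each row of the table satisfies
\[
\mathbf{1}\{v\text{ has type }10\}\le W(v)-U(v0)+R(v0)+R(v1).
\]
Sum this over $v=(l,0),\ldots,(l,J-1)$. The differences telescope, and $U(l+1,0)=R(l+1,0)=1$. Thus at most $1+K_{l+1}(2J)$ of these cells have type $10$.

The extra $1$ usually does not come from a front. Indeed, the burst at $s$ gives $U(l,1)=U(l+1,1)=1$. If $K_{l+2}(5)=0$, the table gives $W(l,0)=0$ and $W(l+1,1)=W(l+1,2)=1$. Then $(l,1)$ has type $10$ but is not a front. The number of fronts among our $J$ cells is therefore at most $K_{l+1}(2J)+K_{l+2}(5)$. This also holds for $J=1$, since $(l,0)$ has type $11$.

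Apply (\ref{burst}) to these cells. For $(l,0)$, the conditioning fixes one of its coins, which costs at most a factor $1/q$ in the first bound. We obtain
\[
k_h(J)\le\tfrac14k_{h-1}(2J)+\tfrac14k_{h-2}(5)+CJ\bar m_h.
\]
For $h\le2$ we have $k_h(J)\le J$. Since $(2J+15)/4\le\frac34(J+5)$ and $\frac34\theta^{-2}<1$, induction gives $k_h(J)\le C'(J+5)\bar m_h$.
\end{proof}

\begin{proposition}\label{prop_one}
Fix a level $M$ and a time $t$. With probability at least $1-C\bar m_N$, uniformly in $a$ and $b$, level $M$ has at most one burst in $[0,t]$, and this burst occurs either at time $0$ or at the end of a level-$M$ cell that has type $10$ in $u^0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_count} and a finite union bound, level $M+1$ has two or more bursts in $[0,t]$ with probability at most $C\bar m_N$. Exclude this event. If level $M$ bursts at the end of $v$, then no level $\le M+1$ has burst earlier. Hence $v$ has the same type as in $u^0$. The first bound in (\ref{burst}) excludes the cells for which this type is not $10$.
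\end{proof}

\begin{proof}[Proof of the limit and the upper bound in Theorem~\ref{thB}]
In $u^0$ we have $W(v)=\max\{U(v),U(v0)\}$. Thus level $M$ has at most one cell of type $10$, and it has none if $a_{M+1}=1$. Fix a window $(n,t)$, with $t\ge T$ in cases (i) and (ii), and choose a large $M>n$.

In case (i), there is a cell $v$ ending at $T$ with input $(1,0,0,\ldots)$. By Lemma~\ref{lem_det}(b), the only burst allowed by Proposition~\ref{prop_one} is at time $T$. Moreover, all cells $v1^j$ of height at least $2$ have type $10$. Hence $F(v)$ holds exactly when the last coin in $v$ is $0$. The burst at $T$ has probability $q(1-q)$ for all large $N$.

In case (ii), the only allowed burst is at time $0$, and it has probability $q$.

In case (iii), either all data vanish and the claim is trivial, or $a$ has infinitely many ones and zeros. Choose $M$ with $a_{M+1}=1$. A burst at time $0$ is impossible for large $N$, so no burst is allowed.

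The bursts at level $M$ determine the solution in the window, by (\ref{cell}) and $R(v)=U(v)R(v0)$. Outside an event of probability $C\bar m_N\le C/N$, this solution is $u^1$ if the burst at $T$ occurs, and $u^0$ otherwise. This proves convergence and the upper bound. Each atom of the limit agrees with a regularized solution on every window, so it solves (\ref{ideal}). The two atoms have different bursts and are therefore distinct.
\end{proof}

\subsection{Sharpness of the rate}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thB}]
Call a cell $w$ \textit{calm} if its input begins with $1,1,1$ and $R(w)=0$. We claim that, if $w$ is calm and has large height $h$, then $w^+0$ is calm with conditional probability at least $1-C\bar m_h$.

Rescale so that $w=(1,0)$, and apply Proposition~\ref{prop_one} with $M=4$ and $t=1$. Conditioning on $R(w)=0$ costs at most a factor $1/(1-q)$ and excludes a level-$4$ burst at time $0$. By Lemma~\ref{lem_det}(b), any other allowed burst occurs at time $1/8$ or $1/4$. It does not reach level $3$, because $U(3,1)=0$. The table now gives $U(2,2)=U(3,2)=U(3,4)=1$, and then $U(4,6)=U(4,8)=1$. Also $R(2,2)=0$. This proves the claim.

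Let $v$ have type $11$ and height $h$, and put $w_i=v1^i0$. By Lemma~\ref{lem_det}(a), $w_1$ is calm with probability at least $(1-q)^9$. Note that $w_{i+1}=w_i^+0$. If $w_1,\ldots,w_{2k-1}$ are calm, $R(v)=0$ and $U(w_{2k})=1$, then $v1^{2k}$ has type $11$, and $F(v1^{2k})$ implies $F(v)$. Hence
\[
m_h\ge c\,m_j\prod_{i=j}^h(1-C\bar m_i)
\]
whenever $j\le h$ is large and $h-j$ is even. Put $S_h=\sum_{i\le h}\bar m_i$ and $\hat m_h=m_h+m_{h-1}$. Adjusting the constants to include bounded $j$, we get
\[
m_j\le C\hat m_he^{C(S_h-S_j)},\qquad1\le j\le h.
\]
By Lemma~\ref{lem_decay}, $S_j-S_i\le C\log(1+j-i)$ for $1\le i\le j$. Summing with the weights $\theta^{j-i}$ shows that the same bound holds with $\bar m_j$ in place of $m_j$. Therefore
\[
Ch\,\hat m_h\ge\sum_{j=1}^h\bar m_je^{-C(S_h-S_j)}\ge\int_0^{S_h}e^{-C(S_h-s)}\,ds\ge c,
\]
that is, $m_h+m_{h-1}\ge c/h$.

Now let $(a,b)\ne(0,0)$. By Lemma~\ref{lem_det}(a), we can fix a cell $v$ whose input begins with $1,1,1$ in every atom of $\mathcal{P}^\infty$, and which starts after all their bursts. The variables $U(v^+01)$ and $U(v101)$ vanish in these atoms.

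In the regularized solution, $v$ and $v0$ have type $11$ with probability tending to one. If $F(v)$ holds and the next coin is $1$, then $v^+0$ bursts, so $U(v^+01)=1$. Similarly, $F(v0)$ followed by a coin equal to $1$ gives $U(v101)=1$. If $h$ is the height of $v$, the means of these two fixed variables add up to at least $c(m_h+m_{h-1})\ge c/N$.
\end{proof}

\section{Discussion}\label{sec_disc}

We found three kinds of inviscid behavior for nonlinear couplings. Under (\ref{cond}), the RG operator has a universal attractor. An expanding coupling can instead remember the parity of $N$, so that no limit exists. In model B, the limit exists and is random, but it depends on the noise and is not described by an RG fixed point. The slow rate $1/N$ suggests why simulations with about twenty scales show much more randomness than the limit contains. The following questions are not answered here.
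\begin{itemize}
\item[] \textit{Transition for expanding couplings:} condition (\ref{cond2}) is only sufficient. Where does uniqueness of the attractor break down? Do the even and odd subsequences in Theorem~\ref{thC} converge, as in the period doubling observed numerically for another model in~\cite{M24}?
\item[] \textit{Other symbolic models:} our counting argument uses the particular table of model B. Can all binary couplings be classified?
\end{itemize}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem_coal}}

Rescale so that $v=(1,0)$ and $N=h$. We look for a path of cells, descending to the cutoff, along which the solution does not depend on the input.

\textit{Open paths.} The vertices are the cells $(n,i)$ with even $i\ge2$. At such a vertex, measure time in units of $\Delta_n$. Call the vertex \textit{unsafe} if $\omega(i+\frac12)\ge1$ and, in addition, either $\omega(i-\frac32)\ge1$ or one of $\omega(i-1)$, $\omega(i-\frac34)$, $\omega(i-\frac14)$ equals $2$. By Lemma~\ref{lem_det}(e,f), a safe vertex of height at least $H+2$ cannot fail. Two edges leave it:
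\begin{itemize}
\item the short edge to $(n+1,2i+2)$ is open if the vertex is safe and $\omega(i+1)=0$;
\item the long edge to $(n+1,2i+4)$ is open if, in addition, $\omega(i+\frac32)=\omega(i+2)=0$.
\end{itemize}
If the vertex has $U=1$ and $R=0$, then $W(n,i)=1$. For an open long edge, the table also gives $W(n,i+1)=1$. Thus the property $U=1$, $R=0$ is passed along open edges.

\textit{Long open paths exist.} The two edge probabilities add up to at least
\[
(1-\eta^2-0.003)\big((1-\eta)+(1-\eta)^3\big)>1.09,
\]
and the short edge has probability greater than $1/2$. All edge events are decreasing functions of the marks. The Harris inequality~\cite{Harris} states that decreasing events of independent variables are positively correlated. Hence the mean number of open paths of length $K=21$ from a vertex is at least $1.09^{21}>6$.

These $2^K$ paths have distinct even endpoints. For one residue class of endpoints modulo $6$, the mean number of open paths exceeds $2$. Paths starting at $(n,i)$ use only marks at times in $[i-\frac32,i+4)\Delta_n$. Therefore the continuations from distinct endpoints in this class are independent.

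Let $\pi_l$ be the probability of an open path of length $lK$ from a vertex. It is the same for all vertices of sufficient height, and $\pi_0=1$. The Harris and Bonferroni inequalities give
\[
\pi_{l+1}\ge2\pi_l-4^K\pi_l^2,\qquad\pi_{l+1}\ge2^{-K}\pi_l.
\]
Use the first bound if $\pi_l\le4^{-K}$, and the second otherwise. It follows that $\pi_l\ge8^{-K}$ for all $l$.

\textit{The event $G$.} Choose a level $n_*=5+lK$ whose height lies between $H+1$ and $H+K$. We require the following.
\begin{itemize}
\item[(1)] The coin at time $0$ and the marks at times $1/16,2/16,\ldots,8/16$ vanish.
\item[(2)] There is an open path from $(5,8)$ to level $n_*$.
\item[(3)] Let $s_*$ be the earliest starting time of the last cell of such a path. All coins and spare coins of the height-$2$ cells starting in $(s_*,s_*+2\Delta_{n_*})$ vanish.
\end{itemize}
By the Harris inequality, (1) and (2) hold with probability at least $(1-q)(1-\eta)^88^{-K}$. An edge uses no mark later than the start of its target cell, so $s_*$ is a stopping time. Condition (3) involves a bounded number of later variables. Thus $\PP(G)\ge c_0>0$. Since $s_*\le3/4-4\Delta_{n_*}$, the event $G$ is decided before time $3/4$, when $v11$ starts.

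\textit{Loss of the input.} Assume $G$, and let $v$ have any input of type $11$. Then $R(v0)=0$ and $U(v1)=0$. Lemma~\ref{lem_det}(a), applied to $v0$, gives
\[
U(3,2)=U(4,4)=U(5,8)=1,
\]
and these cells do not burst. By Lemma~\ref{lem_det}(c), $F(v)$ is equivalent to $F(v11)$.

Extend the path ending at $s_*$ by short edges to level $N$. Let $t_n$ be the starting time of its cell at level $n$. Then $t_N<s_*+2\Delta_{n_*}$, and $t_N$ is the start of a cell of height $2$. By (3) and the table, the added cells also have $U=1$ and $R=0$. Put
\[
\sigma_3=\sigma_4=\sigma_5=1/2,\qquad\sigma_{n+1}=t_n+\Delta_n\quad(5\le n<N).
\]
We have shown that $u_n(\sigma_n)=1$ for $3\le n\le N$.

Level $n$ has no burst in $[\sigma_n,t_N]$. After $s_*$, this follows from (3). Up to $s_*$, each relevant time has mark zero. Indeed, the multiples of $\Delta_n$ in $[\sigma_n,t_n]$ are tested by the edge entering level $n$, or by (1). Those in $(t_m,t_{m+1}]$ with $m\ge\max(n,5)$ are multiples of $\Delta_m$, and are tested by the edge leaving level $m$.

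We now show, by induction on the starting time, that $U$ and $R$ do not depend on the input for any level-$n$ cell starting in $[\sigma_n,1)$, where $n\ge3$. At time $\sigma_n$ we have $U=1$. Later values of $U$ are given by (\ref{cell}) in terms of earlier cells of the same family and of $U(v1)=0$, because $\sigma_n$ is nondecreasing and is a multiple of $\Delta_{n-1}$. The value of $R$ is zero up to $t_N$. After $t_N$, it is determined by values of $U$ in the family and by the coins and spare coins. Since $t_N<3/4$, the family contains the whole input of $v11$. \qed

\end{document}
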